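\documentclass[reqno]{amsart}

\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,thmtools}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\QK}{\mathbf{QK}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Rec}{\mathfrak{R}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\last}{\operatorname{last}}
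\newcommand{\Dia}{\Diamond}
\newcommand{\eps}{\varepsilon}

\title{Adding equality to a modal predicate logic need not be conservative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the least extension with equality of a normal modal predicate logic can have new equality-free theorems, even when the logic is finitely axiomatizable, and that it is undecidable whether it does. For logics with propositional fragment $\K$ we obtain a dichotomy: the number of logics that have the same extension with equality is either one or the continuum, and it is one exactly when the logic is axiomatizable by formulas of the form $\Box^n\bot\to B$.

We also exhibit a logic of finite Kripke frames whose extension with equality is incomplete for Kripke sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In classical logic, the axioms of equality prove no new equality-free formulas. One reason goes back to Leibniz: given finitely many predicate letters, a single formula says that $x$ and $y$ cannot be told apart by them, and this formula can stand in for $x=y$. In modal logic, two individuals that look alike at one world may be told apart at a later one. Indiscernibility then becomes an infinite conjunction, with one conjunct for each modal depth.

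The subject of this paper is the passage from a normal modal predicate logic $L$ to the least logic with equality $L^=$ containing it.\footnote{Logics are closed under substitution. In $L^=$, the axioms of $L$ may therefore be instantiated with formulas containing equality, and this is the source of all the phenomena below.} There are two basic questions. Is $L^=$ conservative over $L$? If $L$ is Kripke complete, is $L^=$ complete for Kripke frames with equality or, equivalently, for Kripke sheaves?

Both questions are studied by Gabbay, Shehtman and Skvortsov \cite[Chs.~2 and~3]{GSS}. They give positive answers for superintuitionistic logics and for \emph{conically expressive} modal logics, in which the infinite conjunction can be replaced by one formula; the extensions of quantified $\mathbf{K4}$ are examples. Conservativity also holds for every Kripke complete logic, since equality can be interpreted in any frame. To our knowledge, both questions have remained open for arbitrary modal logics. We answer both in the negative.

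A first counterexample to conservativity has three short axioms (\cref{t:example}). Our main result shows that the failure is widespread, and locates it exactly among the logics whose propositional fragment is $\K$ (\cref{t:dichotomy}). If such a logic $L$ is axiomatizable by formulas of the form $\Box^n\bot\to B$, then $L^=$ determines $L$. Otherwise, continuum many proper sublogics of $L$ have the same extension with equality as $L$. For instance, let $\eps$ say that a binary letter $E$ is a congruence for $P$ and satisfies $E(x,y)\to\Box E(x,y)$. The axiom
\[
(\eps\land\Box\eps\land\Box^2\eps\land\Box^3\eps)\to\big(\forall x\,\Box P(x)\to\Box\forall x\,P(x)\big)
\]
yields the Barcan formula as soon as equality may be substituted for $E$, but all its equality-free instances together do not (\cref{ex:barcan}). The same construction shows that conservativity is undecidable for finitely axiomatized logics (\cref{c:undecidable}). The question about completeness is answered in \cref{s:completeness}, using the description of $L^=$ in terms of $L$ given in \cref{s:description}.

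The closest precedent for our main result is Blok's dichotomy for degrees of Kripke incompleteness of propositional modal logics \cite{Blok}; see also \cite[Ch.~10]{CZ} and \cite{Litak}. From its proof we borrow the strategy of grafting an infinite frame onto a countermodel beyond the modal depth of the refuted formula. The frame that we graft is Makinson's recession frame \cite{Makinson}, whose use in incompleteness proofs is classical \cite{vanBenthem,Blok}. Holliday and Litak \cite{HL} relate propositional incompleteness to the non-conservativity of tense, nominal and second-order extensions. Those failures occur among propositional formulas, whereas equality never adds a propositional theorem (\cref{r:erasure}). Our graft must therefore act on individuals: it forces every definable candidate for equality to be the total relation. For the different question of transfer under fusions in the presence of equality, see \cite{KSW}.

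\section{Preliminaries}

\subsection{Modal predicate logics}

Our definitions follow \cite[Ch.~2]{GSS}. \emph{Formulas} are built with $\bot$, $\to$, $\forall$ and $\Box$ from individual variables and from a countably infinite supply of predicate letters of each arity $n\geq0$. There are no constants or function symbols. The symbol $=$ is allowed only when we speak of \emph{formulas with equality}. Formulas that differ only in their bound variables are identified. A formula is \emph{propositional} if it has no quantifiers and all its letters are nullary.

\begin{notation}
We write $\md(A)$ for the modal depth of $A$, and $\Box^{\leq n}A$ for $A\land\Box A\land\dots\land\Box^nA$. The least normal propositional modal logic is denoted by $\K$.
\end{notation}

A \emph{substitution} $\sigma$ replaces each atom $P(\vec y)$ by $\sigma_P(\vec y,\vec z)$, for given formulas $\sigma_P(\vec x,\vec z)$, with bound variables renamed to avoid capture. The additional free variables $\vec z$ are its \emph{parameters}. The result $\sigma A$ is an \emph{instance} of $A$.

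\begin{definition}[Logic, extension with equality]
A \emph{logic} is a set of formulas that contains $\K$ and the axioms of classical predicate calculus, and is closed under modus ponens, generalization, necessitation and substitution. The least logic is $\QK$, and the least logic containing $L\cup\Gamma$ is $L+\Gamma$. The \emph{propositional fragment} of a logic is the set of its propositional members.

For a logic $L$, we let $L^=$ be the least set of formulas with equality that is closed under the same four rules and contains $L$ and the axioms
\begin{equation}\label{eq:equality}
x=x,\qquad x=y\to(P(x)\to P(y)).
\end{equation}
We say that $L^=$ is \emph{conservative over} $L$ if all its equality-free members belong to $L$.
\end{definition}

\begin{remark}\label{r:derivations}
As usual, substitutions can be moved to the beginning of a derivation. Thus $\QK+\Gamma$ consists of the formulas derivable by modus ponens, generalization and necessitation from instances of the axioms of $\QK$ and of members of $\Gamma$. The same holds for $(\QK+\Gamma)^=$, with instances with equality and with the additional axioms \eqref{eq:equality}.

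The usual laws of equality belong to $\QK^=$. So does $x=y\to\Box(x=y)$, as one sees by substituting $\Box(x=u)$ for $P(u)$ in \eqref{eq:equality}.
\end{remark}

\subsection{Models}

We shall need cycles of worlds along which the domains are not constant. We therefore let individuals be transported by functions, as in Ghilardi's presheaf semantics \cite{Ghilardi}, but we impose no composition law.

\begin{definition}[Model]
A \emph{model} $\M$ consists of a nonempty set of worlds and of the following data.
\begin{enumerate}
\item For each world $w$, a nonempty set $D_w$ and an interpretation in $D_w$ of each predicate letter.
\item For each pair of worlds $w,v$, a set of functions $D_w\to D_v$, called the \emph{arrows} $w\to v$.
\end{enumerate}
Truth at $w$ under an assignment $a$ in $D_w$ is classical for the connectives and quantifiers, and
\[
w,a\vDash\Box A\iff v,f\circ a\vDash A\text{ for every world $v$ and every arrow }f\colon w\to v.
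\]
A formula is \emph{true in} $\M$ if it holds at all worlds under all assignments. We let $\Log(\M)$ be the set of formulas all of whose instances are true in $\M$. A \emph{Kripke model} is a model whose arrows are inclusions.
\end{definition}

Instances of the axioms of $\QK$ are true in every model, and modus ponens, generalization and necessitation preserve truth in a model. By \cref{r:derivations}, $\Log(\M)$ is a logic. In the other direction, we have the canonical model theorem.

\begin{theorem}[{\cite[Ch.~6]{GSS}}]\label{t:canonical}
If $L$ is a logic and $A\notin L$, then there is a Kripke model $\M$ such that $L\subseteq\Log(\M)$ and $A$ is not true in $\M$.
\end{theorem}

The \emph{height} of a world is the supremum of the lengths of the paths of arrows starting at it. So $\Box^n\bot$ holds exactly at the worlds of height less than $n$.

\begin{remark}[Interpreting equality]\label{r:congruence}
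A \emph{congruence} on a model is a family of equivalence relations $\approx_w$ on the sets $D_w$ that is preserved by the arrows and respected by the interpretations of the letters. If $=$ is interpreted as a congruence, then an induction on formulas shows that all instances of \eqref{eq:equality} are true. If all instances with equality of the members of $\Gamma$ are true as well, then so is every member of $(\QK+\Gamma)^=$.
\end{remark}

\section{Description of the extension with equality}\label{s:description}

A derivation uses the axioms of equality only up to some modal depth. This gives a description of $L^=$ inside $L$, by the familiar device of treating equality as a predicate letter.

\subsection{Equality as a predicate letter}

\begin{notation}\label{n:eps}
Let $A$ be a formula with equality, let $\Sigma$ be the set of its predicate letters, and let $E$ be a binary letter outside $\Sigma$. Let $\eps_\Sigma$ be the conjunction of the universal closures of
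\begin{gather}
E(x,x),\label{eq:refl}\\
E(x,y)\to\Box E(x,y),\label{eq:pers}\\
E(x,y)\to\big(P(\vec u,x,\vec v)\leftrightarrow P(\vec u,y,\vec v)\big),\label{eq:cong}
\end{gather}
where \eqref{eq:cong} is taken for each argument place of each $P\in\Sigma\cup\{E\}$. Let $A^E$ be the result of replacing $=$ by $E$ in $A$. For $N\in\N$, we set
\[
A^{[N]}\coloneqq\big(\Box^{\leq N}\eps_\Sigma\to A^E\big).
\]
\end{notation}

\begin{lemma}\label{l:description}
Let $L$ be a logic and $A$ a formula with equality. The following are equivalent.
\begin{enumerate}
\item\label{i:in-eq} $A\in L^=$.
\item\label{i:in-L} $A^{[N]}\in L$ for some $N\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{i:in-L} $\Rightarrow$ \eqref{i:in-eq}. Substituting $=$ for $E$ turns $\Box^{\leq N}\eps_\Sigma$ into a member of $\QK^=$, and $A^E$ into $A$.

\eqref{i:in-eq} $\Rightarrow$ \eqref{i:in-L}. For every formula $B(u)$ with letters in $\Sigma\cup\{E\}$ and $\md(B)\leq k$, possibly with further free variables, $\QK$ contains
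\begin{equation}\label{eq:replacement}
\Box^{\leq k}\eps_\Sigma\to\big(E(x,y)\to(B(x)\leftrightarrow B(y))\big).
\end{equation}
This follows by induction on $B$. For atoms, use \eqref{eq:cong} in one argument place at a time. For $\forall$, use that $\eps_\Sigma$ is a sentence. For $\Box$, apply necessitation to the induction hypothesis and use \eqref{eq:pers}.

Take a derivation of $A$ as in \cref{r:derivations}. After substituting $\bot$ for all letters outside $\Sigma$, we may assume that only letters from $\Sigma$ occur in it. We show that for each line $C$ there is $N$ with $\Box^{\leq N}\eps_\Sigma\to C^E$ in $L$. If $C$ is an instance with equality of a member of $L$, then $C^E$ is an equality-free instance of that member, and so $C^E\in L$. Instances of \eqref{eq:equality} are covered by \eqref{eq:refl} and \eqref{eq:replacement}. For modus ponens, take the larger of the two bounds. Generalization preserves the bound, and necessitation increases it by one.
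\end{proof}

\begin{remark}[Erasing the individuals]\label{r:erasure}
For a formula $A$, let $A^\circ$ be obtained by deleting the quantifiers and replacing each atom $P(\vec x)$ by a nullary letter $p_P$. It is equivalent in $\QK$ to an instance of $A$. Hence, if $A\in L$, then $A^\circ$ belongs to the propositional fragment of $L$.

Moreover, $L$ and $L^=$ have the same propositional members. Indeed, if $A$ is propositional, then substituting $\top$ for $E$ in $A^{[N]}$ gives a formula equivalent to $A$.
\end{remark}

\subsection{Bounded formulas}

At a world of finite height, Leibniz's definition is a finite formula. This accounts for the positive half of the dichotomy.

\begin{definition}[Bounded formula]
A formula is \emph{bounded} if it has the form $\Box^n\bot\to B$. For a logic $L$, we set $L^\flat\coloneqq\QK+\{C\in L\mid C\text{ is bounded}\}$.
\end{definition}

\begin{proposition}\label{p:bounded}
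Let $L$ be a logic.
\begin{enumerate}
\item\label{i:bounded-formula} Every equality-free bounded formula in $L^=$ belongs to $L$.
\item\label{i:bounded-logic} If $L=L^\flat$, then $L^=$ is conservative over $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A\notin L$. By \cref{t:canonical}, $A$ fails at a world $w_0$ of a Kripke model $\M$ with $L\subseteq\Log(\M)$. Since $L$ is closed under substituting $\bot$ for letters, we may assume that all letters not occurring in $A$ are false everywhere. Let $\lambda(x,y)$ be the conjunction of the formulas
\[
\forall\vec u\,\forall\vec v\,\big(P(\vec u,x,\vec v)\leftrightarrow P(\vec u,y,\vec v)\big)
\]
over all argument places of all letters $P$ of $A$. Put $a\approx_wb$ if $\Box^n\lambda(a,b)$ holds at $w$ for all $n\in\N$. This is a congruence, and we use it to interpret $=$.

Suppose that $w$ has height less than $n$. Then $\approx$ is defined by $\Box^{\leq n}\lambda$ at $w$ and at all worlds reachable from $w$. So, at $w$, each instance with equality of a member of $L$ is equivalent to an equality-free instance of that member, and therefore holds.

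\eqref{i:bounded-formula}. If $A$ is bounded, then $w_0$ has finite height. By \cref{r:congruence}, all of $L^=$ is true in the submodel generated by $w_0$. Hence $A\notin L^=$.

\eqref{i:bounded-logic}. Instances of bounded formulas hold trivially at worlds of infinite height. So all instances with equality of the bounded members of $L$ are true in $\M$. If $L=L^\flat$, then \cref{r:congruence} gives $A\notin L^=$.
\end{proof}

\section{Equality is not conservative}\label{s:example}

We first show the mechanism in its simplest form. Let $L_0$ be the extension of $\QK$ by the axioms
\begin{gather}
\Box p\to p,\label{eq:T}\\
\Box(p\to\Box p)\to(\Dia p\to p),\label{eq:ind}\\
\Dia(P(x)\to P(y)).\label{eq:merge}
\end{gather}
Informally, \eqref{eq:merge} says that no single formula separates two individuals at all accessible worlds, and \eqref{eq:ind} brings persistent facts back from an accessible world. The only role of \eqref{eq:T} is to show that reflexivity does not prevent the failure.

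\begin{theorem}\label{t:example}
The formula $P(x)\to P(y)$ belongs to $L_0^=$ but not to $L_0$.
\end{theorem}

\begin{proof}
Substituting $x=u$ for $P(u)$ in \eqref{eq:merge} gives $\Dia(x=y)\in L_0^=$. We also have $\Box(x=y\to\Box(x=y))\in L_0^=$. Substituting $x=y$ for $p$ in \eqref{eq:ind}, we obtain $x=y$, and hence $P(x)\to P(y)$.

Let $\Rec$ be the Kripke model with set of worlds $\N$, constant domain $\{0,1\}$, and an arrow $n\to m$ exactly when $m\geq n-1$. The only true atom is $P(1)$ at the world $0$. Thus $P(x)\to P(y)$ is not true in $\Rec$, and it suffices to prove $L_0\subseteq\Log(\Rec)$.

Instances of \eqref{eq:T} hold by reflexivity. For \eqref{eq:ind}, fix an assignment and suppose that $\Box(B\to\Box B)$ and $\Dia B$ hold at $n$. Then $B$ holds at some $m\geq n-1$. Whenever $B$ holds at a world $j\geq n-1$, it holds at all worlds $i\geq j-1$. Starting from $m$ and iterating, we find that $B$ holds at $n$.

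Finally, if $m>\md(B)$, then the truth value of $B$ at $m$ does not depend on the assignment. This follows by induction on $B$, because all atoms are false at positive worlds and an arrow lowers the index by at most one. Every world has arrows to arbitrarily large worlds, so all instances of \eqref{eq:merge} are true.
\end{proof}

\section{The dichotomy}\label{s:dichotomy}

We now measure how much information about $L$ is lost in $L^=$.

\begin{definition}[Degree]
The \emph{degree} of a logic $L$ is the cardinality of the set of logics $L'$ with $(L')^==L^=$.
\end{definition}

The set in this definition has a greatest element, namely the equality-free part of $L^=$. Each of its other elements is a counterexample to conservativity.

\subsection{The grafted models}\label{s:graft}

Throughout this subsection and the next, $L$ is a logic with propositional fragment $\K$, $A$ is a sentence in $L\setminus L^\flat$, and $d\coloneqq\md(A)$. By \cref{t:canonical}, we fix a Kripke model $\M$ with $L^\flat\subseteq\Log(\M)$ and a world $w_0$ at which $A$ fails. For all $C\in L$ and $n\in\N$, the formula $\Box^n\bot\to C$ belongs to $L^\flat$. Hence
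\begin{equation}\label{eq:finite-height}
\text{every member of $L$ holds at every world of $\M$ of finite height.}
\end{equation}

Let $T$ be the tree of paths $t=(w_0,\dots,w_i)$ in $\M$ of length $i\leq d$, and write $\last(t)\coloneqq w_i$. A node $t$ is \emph{cut} if it has length $d$ and some arrow of $\M$ starts at $\last(t)$. A node is \emph{open} if it is an initial segment, not necessarily proper, of a cut node. The other nodes are \emph{closed}. Fix an infinite set $D$ that includes all the domains of $\M$.

\begin{definition}[Grafted model]
For $S\subseteq\{n\in\N\mid n>d\}$, the model $\G_S$ has three kinds of worlds:
\begin{itemize}
\item the nodes $t\in T$, each with the domain and the interpretations of $\last(t)$;
\item worlds $g_n$ for $n\in\N$, with domain $D$;
\item \emph{markers} $e_n$ for $n\in\N$ and $h_n$ for $n\in S$, with a one-element domain.
\end{itemize}
All atoms are false outside $T$. The arrows are the following.
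\begin{enumerate}
\item The inclusion $t\to t'$, whenever $t'\in T$ extends $t$ by one step.
\item The inclusion $t\to g_0$, whenever $t$ is cut.
\item The identity $g_n\to g_m$, whenever $m\geq n-1$.
\item \emph{All surjections} $D\to D_t$, as arrows $g_0\to t$, for every $t\in T$.
\item The unique functions $e_{n+1}\to e_n$ for $n\in\N$, and $g_0\to h_n$, $h_n\to e_n$ and $h_n\to e_0$ for $n\in S$.
\end{enumerate}
\end{definition}

The markers serve only to make the logic of $\G_S$ depend on $S$.

\begin{lemma}\label{l:graft}
The following hold in $\G_S$.
\begin{enumerate}
\item\label{i:closed} Every member of $L$ holds at every closed node.
\item\label{i:root} The sentence $A$ fails at the root $(w_0)$, and the root is open.
\item\label{i:far} If $n\geq\md(B)$, then the truth value of $B$ at $g_n$ does not depend on the assignment.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{i:closed}. If $t$ is closed, then the submodel generated by $t$ is the full unravelling of $\M$ from $\last(t)$. So $\last(t)$ has height at most $d$, and it satisfies the same formulas as $t$ under each assignment. Now apply \eqref{eq:finite-height}.

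\eqref{i:root}. By induction on $B$, if $t$ has length at most $d-\md(B)$, then $B$ has the same truth value at $t$ as at $\last(t)$, under each assignment. Hence $A$ fails at the root. By \eqref{i:closed}, the root is not closed.

\eqref{i:far}. We use induction on $B$. Atoms are false at $g_n$, and the cases of connectives and quantifiers are immediate. If $n\geq\md(\Box B)$, then $n\geq1$. So the only arrows starting at $g_n$ are identities to worlds $g_m$ with $m\geq n-1\geq\md(B)$.
\end{proof}

\subsection{Definable equalities are trivial}

The next lemma is the main step, and we outline it first. Suppose that a formula behaves like equality near a world that is not a closed node. By reflexivity, it defines the total relation at $g_m$ for large $m$. All these worlds are one step away from any $g_n$ below them, so a bounded amount of persistence carries totality down to $g_n$, however large $m$ is. The surjections then carry it from $g_0$ into the tree. Any predicate that respects the formula is therefore constant nearby, and for constant predicates the members of $L$ reduce to members of $\K$. Taking all surjections as arrows allows us to keep track of the parameters.

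\begin{lemma}\label{l:main}
Let $C\in L$ be a sentence, let $k\coloneqq\md(C)$, and let $N>\max(k,d+1)$. Then $C^{[N]}\in\Log(\G_S)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ and $E$ be as in \cref{n:eps} for $C$. Let $\sigma$ be a substitution for the letters in $\Sigma\cup\{E\}$, with parameters $\vec z$, and write $\eta(x,y,\vec z)\coloneqq\sigma_E$. We may assume that the variables $\vec z$ do not occur in the sentence $C^{[N]}$. Suppose that $\Box^{\leq N}\sigma\eps_\Sigma$ holds at a world $w$ when $\vec z$ is assigned the tuple $\vec c$. We must show that $\sigma C$ holds there too. If $w$ is a closed node, this follows from \cref{l:graft}\eqref{i:closed}. Assume from now on that it is not.

A \emph{state} is a pair $(v,\vec b)$ consisting of a world and a tuple in $D_v$ of the same length as $\vec z$. It is \emph{within distance $j$} if some path of at most $j$ arrows leads from $w$ to $v$ and carries $\vec c$ to $\vec b$. Thus $\sigma\eps_\Sigma$ holds at every state within distance $N$. Call $(v,\vec b)$ \emph{trivial} if $\eta(a,a',\vec b)$ holds at $v$ for all $a,a'\in D_v$. By \eqref{eq:pers}, we have:
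\begin{equation}\label{eq:propagation}
\parbox{0.8\textwidth}{if $(v,\vec b)$ is trivial and within distance $N$, and $f\colon v\to v'$ is a surjective arrow, then $(v',f(\vec b))$ is trivial.}
\end{equation}

\begin{claim}\label{cl:g}
Every state $(g_n,\vec b)$ within distance $N-1$ is trivial.
\end{claim}

\begin{proof}[Proof of Claim]
All states $(g_m,\vec b)$ with $m\geq n$ are within distance $N$. Choose $m\geq\max(n,\md(\eta))$. By \eqref{eq:refl}, $\eta(a,a,\vec b)$ holds at $g_m$. By \cref{l:graft}\eqref{i:far}, the state $(g_m,\vec b)$ is then trivial. Apply \eqref{eq:propagation} along the identities $g_m\to g_{m-1}\to\dots\to g_n$.
\end{proof}

\begin{claim}\label{cl:all}
Every state within distance $k$ is trivial.
\end{claim}

\begin{proof}[Proof of Claim]
For the worlds $g_n$, this is Claim~\ref{cl:g}. For markers, it follows from \eqref{eq:refl}, since their domains have one element. It remains to consider a state $(t,\vec b)$ with $t\in T$. Here $\vec b=f(\vec c)$, where $f\colon D_w\to D_t$ is the composite of a path of at most $k$ arrows.

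No path leads from a marker into $T$. A path from $g_n$ into $T$ passes through $g_0$, and so has more than $n$ arrows. Hence $w$ is either an open node or a world $g_n$ with $n<k$. In both cases a path of at most $\max(k,d+1)\leq N-1$ inclusions leads from $w$ to $g_0$. So $(g_0,\vec c)$ is within distance $N-1$, and it is trivial by Claim~\ref{cl:g}.

Since $D$ is infinite and includes $D_t$, the restriction of $f$ to the finitely many entries of $\vec c$ extends to a surjection $D\to D_t$. This surjection is an arrow $g_0\to t$ carrying $\vec c$ to $\vec b$. By \eqref{eq:propagation}, the state $(t,\vec b)$ is trivial.
\end{proof}

By Claim~\ref{cl:all} and \eqref{eq:cong}, at each state within distance $k$ the truth value of $\sigma_P(\vec x,\vec z)$ is independent of the values of $\vec x$, for every $P\in\Sigma$. Let $\sigma'$ substitute $\forall\vec x\,\sigma_P(\vec x,\vec z)$ for the nullary letter $p_P$. We show that, for every subformula $B$ of $C$, the formulas $\sigma B$ and $\sigma'(B^\circ)$ have the same truth value at each state within distance $k-\md(B)$, whatever the values of the variables other than $\vec z$.

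For atoms, this is the independence just noted. The Boolean cases are immediate. For $\forall$, use that domains are nonempty and that the free variables of $\sigma'(B^\circ)$ are among $\vec z$. For $\Box$, use that an arrow increases the distance by at most one.

In particular, $\sigma C$ and $\sigma'(C^\circ)$ agree at $(w,\vec c)$. By \cref{r:erasure} and the assumption on $L$, we have $C^\circ\in\K$. So $\sigma'(C^\circ)$ holds at $(w,\vec c)$, and hence so does $\sigma C$.
\end{proof}

\subsection{Characterization of the logics of degree one}

\begin{theorem}[Dichotomy]\label{t:dichotomy}
Let $L$ be a logic with propositional fragment $\K$.
\begin{enumerate}
\item\label{i:one} If $L$ is axiomatizable over $\QK$ by bounded formulas, then $L$ has degree $1$.
\item\label{i:continuum} Otherwise, $L$ has degree $2^{\aleph_0}$. More precisely, for every sentence $A\in L\setminus L^\flat$ there are $2^{\aleph_0}$ logics $L'\subseteq L$ such that $A\notin L'$ and $(L')^==L^=$.
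\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{i:one}. Here $L=L^\flat$. Suppose that $(L')^==L^=$. By \cref{p:bounded}\eqref{i:bounded-logic}, we have $L'\subseteq L$. By \cref{p:bounded}\eqref{i:bounded-formula}, applied to $L'$, every bounded member of $L$ belongs to $L'$. So $L\subseteq L'$.

\eqref{i:continuum}. Since $L\neq L^\flat$, the set $L\setminus L^\flat$ contains a sentence. Fix any such sentence $A$, form the models $\G_S$ of \cref{s:graft}, and set
\[
L_S\coloneqq L\cap\Log(\G_S).
\]
By \cref{l:graft}\eqref{i:root}, $A\notin L_S$. If $C\in L$ is a sentence, then $C^{[N]}\in L$ for all $N$, and so \cref{l:main} gives $C^{[N]}\in L_S$ for large $N$. By \cref{l:description}, $C\in L_S^=$. Since $L$ is generated by its sentences, $L_S^==L^=$.

There are at most $2^{\aleph_0}$ logics, so it remains to recover $S$ from $L_S$. For $n>d$, consider the letter-free formula
\[
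\chi_n\coloneqq\Box^{n+2}\bot\land\Dia^{n+1}\top\land\Dia\Box\bot.
\]
It holds at a world exactly when that world has height $n+1$ and has an arrow to a world of height $0$. Open nodes and the worlds $g_m$ have infinite height, and closed nodes have height at most $d$. The marker $e_{n+1}$ has an arrow only to $e_n$, whose height is $n>0$. So $\chi_n$ holds exactly at $h_n$ if $n\in S$, and nowhere if $n\notin S$.

The formula $A\lor\Box^{d+2}\lnot\chi_n$ belongs to $L$. If $n\notin S$, all its instances are true in $\G_S$. If $n\in S$, it fails at the root: since the root is open, a path of $d+2$ arrows leads from it through a cut node and $g_0$ to $h_n$. Hence this formula belongs to $L_S$ if and only if $n\notin S$.
\end{proof}

The construction also gives finitely axiomatizable counterexamples. Call a model \emph{serial} if an arrow starts at each of its worlds.

\begin{corollary}\label{c:finite}
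Let $A$ be a sentence of modal depth $d$ such that $A^\circ\in\K$ and $A$ fails in some serial model. Then $\QK+A$ has degree $2^{\aleph_0}$. Moreover, for $L'\coloneqq\QK+A^{[d+2]}$, we have $A\in(L')^=$ and $A\notin L'$.
\end{corollary}

\begin{proof}
Let $L\coloneqq\QK+A$. In a model with one-element domains, each instance of $A$ is equivalent to an instance of $A^\circ$, and so is true. Every propositional formula outside $\K$ fails in such a model. Hence the propositional fragment of $L$ is $\K$. All bounded formulas belong to the logic of a serial model, so $A\notin L^\flat$. Thus \cref{t:dichotomy}\eqref{i:continuum} applies.

By \cref{l:main}, $L'\subseteq\Log(\G_\varnothing)$, and so $A\notin L'$. By \cref{l:description}, $A\in(L')^=$.
\end{proof}

\begin{example}[The Barcan formula]\label{ex:barcan}
Let $A$ be $\forall x\,\Box P(x)\to\Box\forall x\,P(x)$. Then $A^\circ$ is a tautology. Take the serial Kripke model with arrows $w\to v$ and $v\to v$, with $D_w=\{0\}$ and $D_v=\{0,1\}$, and with $P$ true only of $0$. The sentence $A$ fails at $w$. Therefore continuum many logics, among them $\QK+A^{[3]}$, do not contain the Barcan formula and acquire it when equality is added.
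\end{example}

\begin{corollary}\label{c:undecidable}
No algorithm decides, given a sentence $B$, whether $(\QK+B)^=$ is conservative over $\QK+B$.
\end{corollary}

\begin{proof}
Given a sentence $\varphi$ without $\Box$, choose a unary letter $P$ not occurring in it, and set
\[
A\coloneqq\varphi\lor\big(\exists x\,P(x)\to\forall x\,P(x)\big),\qquad B\coloneqq A^{[2]}.
\]
If $\varphi$ is classically valid, then $\QK+B=\QK$, and conservativity holds by \cref{p:bounded}\eqref{i:bounded-logic}. Otherwise, being equality-free, $\varphi$ fails in a structure with at least two elements. Interpreting $P$ as a nonempty proper subset and adding an identity arrow, we obtain a serial one-world model in which $A$ fails. Since $A^\circ$ is a tautology, conservativity fails by \cref{c:finite}. Classical validity is undecidable \cite{Church}, so the result follows.
\end{proof}

\section{Kripke completeness is not preserved}\label{s:completeness}

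For a Kripke complete logic $L$, the extension $L^=$ is conservative. We show that it may still omit formulas with equality that hold in all its frames.

\begin{definition}[Frames and completeness]
A \emph{Kripke frame} is a nonempty set $W$ with a binary relation $R$ and nonempty sets $(D_w)_{w\in W}$ such that $D_w\subseteq D_v$ whenever $wRv$. A \emph{Kripke frame with equality} also has equivalence relations $\approx_w$ on the sets $D_w$ such that ${\approx_w}\subseteq{\approx_v}$ whenever $wRv$. A formula is \emph{valid} in a frame if it is true under all interpretations of the letters. In a frame with equality, the interpretations must respect $\approx$, and $=$ is read as $\approx$. A logic, with or without equality, is \emph{complete} if it is the set of formulas valid in some class of frames of the corresponding kind.
\end{definition}

Kripke frames with equality determine the same logics as Kripke sheaves \cite[Ch.~3]{GSS}.

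Individuals cannot merge along a cycle of worlds. We shall define a logic that forces certain edges to lie on cycles, without bounding the lengths of those cycles. By \cref{l:description}, a derivation cannot follow equality around all of them.

\begin{notation}
For $n\geq1$, let $F_n$ be the Kripke frame with worlds $r,s,a_0,\dots,a_n,b_1,\dots,b_n$, constant domain $\{0,1\}$, and the edges
\begin{gather*}
r\to s\to b_1\to\dots\to b_n\to r,\qquad s\to a_n\to a_{n-1}\to\dots\to a_0,\\
s\to a_0,\qquad r\to a_i\quad(0\leq i\leq n).
\end{gather*}
Let $L_1$ be the set of formulas valid in all the frames $F_n$. We set
\[
\theta\coloneqq\Dia\Box\bot\land\Dia\Dia\top,\qquad\rho\coloneqq\Dia\Box\bot\land\Dia\theta.
\]
\end{notation}

In $F_n$, the formula $\Dia\Box\bot$ holds exactly at $r$, $s$ and $a_1$. Hence $\theta$ holds exactly at $r$ and $s$, and $\rho$ holds exactly at $r$.

\begin{lemma}\label{l:return}
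Consider a Kripke frame with equality in which all members of $L_1$ are valid. If $uRv$, $\rho$ holds at $u$ and $\theta$ holds at $v$, then some path leads from $v$ to $u$.
\end{lemma}

\begin{proof}
Let $\mathrm{alt}_3$ be $\bigvee_{i=0}^3\Box(\bigwedge_{j<i}p_j\to p_i)$, which holds at a world under all interpretations exactly when that world has at most three successors. The following formulas belong to $L_1$:
\begin{gather}
\rho\to\Box\,\mathrm{alt}_3,\label{eq:alt}\\
\rho\land\Box(\Box q\to q)\to\Box\big(\theta\to\Dia(q\land\Dia\top)\big),\label{eq:wf}\\
\rho\land p\to\Box\big(\theta\land\Dia(\Dia^m\top\land\Box^{m+1}\bot)\to\Dia^{m+1}p\big)\qquad(m\geq1).\label{eq:cycle}
\end{gather}
To verify this, it suffices to consider the world $r$ of $F_n$, whose only successor satisfying $\theta$ is $s$. Formula \eqref{eq:alt} is clear. The antecedent of \eqref{eq:wf} makes $q$ true at $a_0,\dots,a_n$ in turn, and $a_n$ is a successor of $s$ satisfying $\Dia\top$. For \eqref{eq:cycle}, the successors of $s$ have heights $0$, $n$ and $\infty$. So only the case $m=n$ matters, and a path of length $n+1$ leads from $s$ to $r$.

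Now let $u$ and $v$ be as in the statement, and let $q$ be true exactly at the worlds of finite height. By \eqref{eq:alt}, each successor of $u$ has finitely many successors, and therefore satisfies $\Box q\to q$. By \eqref{eq:wf}, $v$ has a successor of some finite height $m\geq1$. Let $p$ be true only at $u$. Then \eqref{eq:cycle} gives a path of length $m+1$ from $v$ to $u$.
\end{proof}

\begin{theorem}\label{t:incomplete}
The logic $L_1$ is the logic of a class of finite Kripke frames with a constant two-element domain, but $L_1^=$ is not complete for Kripke frames with equality.
\end{theorem}

\begin{proof}
The first assertion is the definition of $L_1$. For the second, let
\[
A\coloneqq\big(\rho\land x\neq y\to\Box(\theta\to x\neq y)\big).
\]
In the situation of \cref{l:return}, the path from $v$ to $u$ gives ${\approx_v}\subseteq{\approx_u}$. So $A$ is valid in every Kripke frame with equality that validates $L_1^=$.

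To prove $A\notin L_1^=$, it suffices by \cref{l:description} to show that $A^{[N]}\notin L_1$ for every $N$. Take $n>N$. In $F_n$, interpret $E$ as the identity at $r$ and as the total relation elsewhere. The formula $A$ has no predicate letters, and $E$ is an equivalence relation at every world, so \eqref{eq:refl} and \eqref{eq:cong} hold everywhere. Formula \eqref{eq:pers} fails only at $b_n$, the unique predecessor of $r$. The shortest path from $r$ to $b_n$ has length $n+1$. Hence $\Box^{\leq N}\eps_\varnothing$ holds at $r$. But $A^E$ fails at $r$ for $x=0$ and $y=1$, because $E(0,1)$ is false at $r$ and true at $s$.
\end{proof}

\section{Future work}

Our characterization of the logics of degree $1$ assumes that the propositional fragment is $\K$, and it does not hold without an assumption of this kind (\cref{r:S4}). We do not know whether every logic has degree $1$ or $2^{\aleph_0}$. It would also be useful to describe the propositional logics $\Lambda$ such that equality is conservative over every predicate logic containing $\Lambda$. By \cite{GSS}, they include $\mathbf{K4}$, and by \cref{t:example} they do not include $\mathbf{KT}$.

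The proof of \cref{t:incomplete} uses the infinite family \eqref{eq:cycle}. We leave open whether completeness can be lost for a finitely axiomatizable logic.

\appendix

\section{Logics with propositional axioms}

This appendix is not needed for the results above. It shows that every counterexample to conservativity must have a non-propositional axiom. The proof is the classical argument that replaces each individual by infinitely many copies.

\begin{proposition}\label{p:propositional}
If $\Gamma$ is a set of propositional formulas, then $(\QK+\Gamma)^=$ is conservative over $\QK+\Gamma$.
\end{proposition}

\begin{proof}
Let $A\notin\QK+\Gamma$, and take a Kripke model $\M$ as in \cref{t:canonical}. Let $\M'$ be the Kripke model with the same worlds and accessibility relation and with domains $D_w\times\N$. Interpret the letters through the first projection $\pi$, and $=$ as identity. An equality-free formula holds in $\M'$ under $a$ exactly when it holds in $\M$ under $\pi\circ a$. In particular, $A$ fails in $\M'$.

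For each formula with equality $B(x_1,\dots,x_n)$ and each partition $\kappa$ of $\{x_1,\dots,x_n\}$, there is an equality-free formula $B_\kappa$ such that
\[
\M',w,a\vDash B\iff\M,w,\pi\circ a\vDash B_\kappa
\]
whenever $a$ induces the partition $\kappa$. Indeed, replace $x_i=x_j$ by $\top$ or $\bot$ according to $\kappa$, keep the other atoms, and let the translation commute with $\bot$, $\to$ and $\Box$. For the quantifier, set
\[
(\forall y\,B)_\kappa\coloneqq(\forall y\,B_{\kappa_0})\land\bigwedge_{i=1}^nB_{\kappa_i}[x_i/y],
\]
where $\kappa_0$ adds $\{y\}$ as a new block and $\kappa_i$ adds $y$ to the block of $x_i$. This is correct because every fiber of $\pi$ is infinite.

The translation sends an instance with equality of a propositional formula to an equality-free instance of the same formula. So all instances with equality of members of $\Gamma$ are true in $\M'$. By \cref{r:congruence}, $A\notin(\QK+\Gamma)^=$.
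\end{proof}

\begin{remark}\label{r:S4}
By \cref{p:propositional} and \cref{r:erasure}, every logic with propositional axioms has degree $1$. This applies to quantified $\mathbf{S4}$, which is not axiomatizable by bounded formulas, since $\Box p\to p$ fails in a serial model.
\end{remark}

\begin{thebibliography}{99}

\bibitem{vanBenthem}
J.~F.~A.~K. van Benthem.
Two simple incomplete modal logics.
\emph{Theoria}, 44:25--37, 1978.

\bibitem{Blok}
W.~J. Blok.
On the degree of incompleteness in modal logics and the covering relation in the lattice of modal logics.
Technical Report 78-07, University of Amsterdam, 1978.

\bibitem{CZ}
A.~Chagrov and M.~Zakharyaschev.
\emph{Modal Logic}.
Oxford Logic Guides 35. Oxford University Press, 1997.

\bibitem{Church}
A.~Church.
A note on the Entscheidungsproblem.
\emph{J. Symbolic Logic}, 1:40--41, 1936.

\bibitem{GSS}
D.~M. Gabbay, V.~B. Shehtman, and D.~P. Skvortsov.
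\emph{Quantification in Nonclassical Logic, Volume~1}.
Studies in Logic and the Foundations of Mathematics 153. Elsevier, 2009.

\bibitem{Ghilardi}
S.~Ghilardi.
Presheaf semantics and independence results for some non-classical first-order logics.
\emph{Arch. Math. Logic}, 29:125--136, 1989.

\bibitem{HL}
W.~H. Holliday and T.~Litak.
Complete additivity and modal incompleteness.
\emph{Rev. Symb. Log.}, 12:487--535, 2019.

\bibitem{KSW}
R.~Kontchakov, D.~Shkatov, and F.~Wolter.
Fusions of one-variable first-order modal logics.
arXiv:2603.04512, 2026.

\bibitem{Litak}
T.~Litak.
Stability of the Blok theorem.
\emph{Algebra Universalis}, 58:385--411, 2008.

\bibitem{Makinson}
D.~Makinson.
A normal modal calculus between T and S4 without the finite model property.
\emph{J. Symbolic Logic}, 34:35--38, 1969.

\end{thebibliography}

\end{document}
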